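\documentclass{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand\fk{\mathfrak k}
\newcommand\ft{\mathfrak t}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fn{\mathfrak n}
\newcommand\fb{\mathfrak b}
\newcommand\fz{\mathfrak z}
\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\cA{\mathcal A}
\newcommand\cC{\mathcal C}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cH{\mathcal H}
\newcommand\cM{\mathcal M}
\newcommand\cP{\mathcal P}
\newcommand\bF{\mathbf F}
\newcommand\bG{\mathbf G}
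\newcommand\SU{\operatorname{\mathbf{SU}}}
\newcommand\Spec{\operatorname{Spec}}
\newcommand\End{\operatorname{End}}
\newcommand\Op{\operatorname{Op}}
\newcommand\RR{\operatorname{RR}}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\ip[1]{\langle#1\rangle}
\newcommand\inv{^{-1}}
\newcommand\impl{_{\mathrm{impl}}}
\newcommand\quot{/\kern-.7ex/}
\newcommand\cross{\Phi\inv(\ft^*_+)}

\begin{document}

\title[Poisson brackets on imploded cross-sections]{Poisson Brackets and
Toeplitz Operators on Imploded Cross-Sections}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guillemin, Jeffrey and Sjamaar decomposed the imploded cross-section of a
Hamiltonian $K$-manifold $M$ into symplectic manifolds, but found no
Poisson algebra of functions on it.  We construct one for every compact
connected $K$ and every $M$, and prove that its symplectic leaves form a
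Whitney stratification.  For $M=T^*K$ the imploded cross-section is the
dominant part of a real form of the affine closure of $T^*(G/N)$.  We then
show that quantization commutes with implosion at the level of
observables.  A Toeplitz operator asymptotically commutes with the
projection onto highest-weight vectors exactly when its symbol descends to
the imploded cross-section, and the highest-weight vectors carry a strict
quantization of the Poisson algebra.
\end{abstract}

\maketitle

\tableofcontents


\section{Introduction}

A mechanical system is described by its observables, which form a Poisson
algebra in the classical case and an algebra of operators in the quantum
case.  When the phase space is singular, it is the Poisson algebra that
ties the symplectic strata together, and for this reason Sjamaar and
Lerman \cite{SL} made it part of their definition of a stratified
symplectic space.  Our subject is the question, what are the observables
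on an imploded cross-section?

Let $K$ be a compact connected Lie group with maximal torus $T$ and
complexification $G$, and let $N$ be a maximal unipotent subgroup of $G$.
Guillemin, Jeffrey and Sjamaar \cite{GJS} attached to each Hamiltonian
$K$-manifold $M$ a Hamiltonian $T$-space $M\impl$, intended as a classical
counterpart of the space of highest-weight vectors in a representation.
They proved three main facts: $M\impl$ is stratified by symplectic
manifolds; $(T^*K)\impl$ is the affine variety $G_N=\Spec\C[G]^N$; and the
Riemann-Roch number of a desingularization of $M\impl$ is the
$N$-invariant part of that of $M$.  They also remarked \cite[\S5]{GJS}
that $M\impl$ seems to have no natural Poisson algebra, and so to fall
short of being a stratified symplectic space.

We show that a natural Poisson algebra exists for all $K$ and $M$, and we
use it to strengthen each of the three facts.  Its generators, defined in
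Section \ref{section;smooth}, are the extremal components of equivariant
maps from $M$ to irreducible $K$-modules, multiplied by a certain product
over \emph{all} positive roots.  The coordinates on $G_N$ used in
\cite{GJS} involve only the simple roots, and as a rule their brackets are
discontinuous.  In Section \ref{section;universal} we treat $M=T^*K$.
Here the generators span a Poisson algebra isomorphic to the ring of
regular functions on $T^*(G/N)$, and $(T^*K)\impl$ consists of the real
points of its spectrum that lie over the positive chamber.  The
identification with $G_N$ survives in a modified form, and the
modification is the smallest possible.  Section
\ref{section;stratification} contains our first main result, Theorem
\ref{theorem;stratified}: every imploded cross-section is a Whitney
stratified symplectic space, locally semialgebraic, whose strata are
determined by the bracket.  These strata are unions of those of
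\cite{GJS}, and we say exactly which ones merge.

Sections \ref{section;fock} and \ref{section;toeplitz} concern
quantization.  We first make $\C[G]^N$ into a Fock space for
$(T^*K)\impl$ and prove that it is unique.  Next let $M$ be compact with
prequantum bundle $L$, let $\cH_p$ be the quantization of $(M,L^p)$, let
$T_p(F)$ be the Toeplitz operator of a continuous function $F$, and let
$\Pi_p$ be the projection onto the highest-weight vectors $\cH_p^N$.  Our
second main result, Theorem \ref{theorem;quantization}, says that
$$
\lim_{p\to\infty}\bigl\lVert[T_p(F),\Pi_p]\bigr\rVert=0
\iff\text{$F$ descends to $M\impl$},
$$
and that the spaces $\cH_p^N$ carry a strict quantization of
$C^\infty(M\impl)$: norms, products and commutators all have the expected
classical limits.  No desingularization and no regularity hypothesis is
involved.  Thus the equivalence relation that defines implosion can be
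deduced from representation theory.  The theorem is asymptotic in $p$, so
it complements the exact index formula of \cite{GJS} and does not reprove
it.  We obtain no rate of convergence for general smooth functions; see
Remark \ref{remark;rate}.

Let us describe the closest earlier work.  For $K=\SU(n)$, Dancer, Kirwan
and Swann \cite[\S4]{DKS} presented $(T^*K)\impl$ as a quotient of a space
of quivers, which brings this case within reach of \cite{SL}.  Lane
\cite{Lane} found a Poisson bracket on a related space, the symplectic
contraction of $M$.  Crooks and Mayrand \cite{CM} recently made the affine
closure of $T^*(G/N)$ into a stratified hyperk\"ahler space.  We do not use
their theorem, but the K\"ahler metric on $G/N$ in Proposition
\ref{proposition;kaehler} and the map \eqref{equation;a} appear in
\cite[\S1.3 and \S3]{CM}.  Our algebraic input comes from Broer
\cite{Broer} and from Ginzburg and Riche \cite{GR}, who proved that
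$\C[T^*(G/N)]$ is finitely generated by means of the Gelfand-Graev action
of the Weyl group.  Our analytic input is the Toeplitz calculus of
Bordemann, Meinrenken and Schlichenmaier \cite{BMS} and of Ma and
Marinescu \cite{MM}.  Its behaviour under \emph{regular} symplectic
reduction was studied by Charles \cite{Charles} and by Ma and Zhang
\cite{MZ}.


\section{The smooth structure}\label{section;smooth}

Let $(M,\omega,\Phi)$ be a connected Hamiltonian $K$-manifold.  As in
\cite{GJS} we have $d\Phi^\xi=\iota(\xi_M)\omega$, and
$\{\Phi^\xi,\cdot\}$ is the infinitesimal action of $\xi\in\fk$ on
functions.  Functions are complex-valued and Hermitian products are linear
in the first variable.  Fix a closed chamber $\ft^*_+$, and write
$\alpha>0$ for the positive roots and $\rho$ for half their sum.  We drop
the factors $2\pi$ of \cite{GJS}, so that an element $\lambda$ of the
weight lattice $\Lambda^*$ stands for the character $\exp\xi\mapsto
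e^{i\lambda(\xi)}$.  Put $\mu_\alpha=\mu(\alpha^\vee)$ for $\mu\in\ft^*$,
and choose root vectors with $e_{-\alpha}=e_\alpha^*$ and
$h_\alpha=[e_\alpha,e_{-\alpha}]=-i\alpha^\vee$.  For an open face
$\sigma$ of $\ft^*_+$, let $K_\sigma$ be its centralizer, with root system
$R_\sigma$, commutator subgroup $K'_\sigma$ and infinitesimal centre
$\fz_\sigma$.

We recall some facts from \cite[\S2]{GJS}.  The space $M\impl$ arises from
$\cross$ by collapsing the $K'_\sigma$-orbits in $\Phi\inv(\sigma)$ for
each $\sigma$.  The quotient map $\pi$ is proper, and $\Phi$ induces a map
$\Phi\impl\colon M\impl\to\ft^*_+$.  Let
$\operatorname{star}\sigma$ be the union of the faces whose closure
contains $\sigma$.  The cross-section
$M_\sigma=\Phi\inv(K_\sigma\operatorname{star}\sigma)$ is a Hamiltonian
$K_\sigma$-manifold, and $K\times_{K_\sigma}M_\sigma$ is open in $M$.  The
components of the orbit type strata of the quotients $M_\sigma\quot
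K'_\sigma=\Phi\inv(\sigma)/K'_\sigma$ form a locally finite partition of
$M\impl$ into symplectic manifolds.  We call them \emph{pieces}, keeping
the word ``strata'' for later.  One piece is open and dense.  It is
$M_\tau=\Phi\inv(\tau)$ for the principal face $\tau$, and $K'_\tau$ acts
trivially on $M_\tau$.

Neither $M\impl$ nor the highest-weight vectors of a representation change
when $K$ is replaced by the universal cover of $[K,K]$; see \cite[Lemma
2.4]{GJS}.  We make this replacement, and \emph{assume from now on that
$K$ is semisimple and simply connected}.  The groups $K'_\sigma$ then have
the same two properties.

For any $\lambda\in\Lambda^*$, dominant or not, let $V_\lambda$ be the
irreducible unitary $K$-module with extremal weight $\lambda$, and let
$v_\lambda$ be a unit vector of that weight.  We take $V_{-\lambda}=\bar
V_\lambda$ and $v_{-\lambda}=\bar v_\lambda$.  Put
\begin{equation}\label{equation;delta}
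\delta_\lambda(\mu)=\prod_{\alpha>0}
\abs{\mu_\alpha}^{\abs{\lambda_\alpha}/2},\qquad
d(\lambda)=\sum_{\alpha>0}\abs{\lambda_\alpha},
\end{equation}
where $0^0=1$.  A \emph{covariant} is a smooth equivariant map $F\colon
M\to V_\lambda$.  It gives rise to a function on $\cross$,
$$
F^\flat(m)=\delta_\lambda(\Phi(m))\,\ip{v_\lambda,F(m)}.
$$
If $\delta_\lambda$ does not vanish on $\sigma$, then $\lambda_\alpha=0$
for all $\alpha\in R_\sigma$, and so the extremal vector $v_\lambda$ is
fixed by $K'_\sigma$.  Hence $F^\flat$ descends to a continuous function
on $M\impl$, which has weight $\lambda$ for the action of $T$.

\begin{definition}\label{definition;smooth}
A function on an open subset of $M\impl$ is \emph{smooth} if it is locally
a smooth function of $\Phi\impl$ and of the real and imaginary parts of
finitely many $F^\flat$.  The algebra of smooth functions on $M\impl$ is
$C^\infty(M\impl)$.
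\end{definition}

This involves no choices beyond those made in defining $M\impl$.  Since
covariants can be multiplied by invariant cutoff functions, the smooth
structure near $\pi(m)$ depends only on a neighbourhood of the orbit $Km$.
Smooth functions are smooth on every piece, because on each open face
$\delta_\lambda$ is either zero or positive.  We shall repeatedly use the
following theorem.

\begin{theorem}[Schwarz \cite{Schwarz}, Po\'enaru \cite{Poenaru}]
\label{theorem;schwarz}
Let $U$ and $V$ be finite-dimensional modules over a compact Lie group.
Every smooth equivariant map $U\to V$ is a finite sum
$\sum_l\varphi_l(q_1,\dots,q_s)F_l$ with smooth functions $\varphi_l$,
real invariant polynomials $q_j$ and equivariant polynomial maps $F_l$.
\end{theorem}

By \cite[\S5]{GJS} the open set $\Phi\impl\inv(\operatorname{star}\sigma)$
is the imploded cross-section of $M_\sigma$ with respect to $K'_\sigma$.

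\begin{lemma}\label{lemma;cross}
The smooth structures that this set receives from $(M,K)$ and from
$(M_\sigma,K'_\sigma)$ are the same.
\end{lemma}

\begin{proof}
Let primes refer to $K'_\sigma$.  Being a highest-weight vector for some
ordering of the roots, $v_\lambda$ generates an irreducible
$K_\sigma$-submodule $V'_\lambda$ of $V_\lambda$.  As a $K'_\sigma$-module
it has extremal weight $\lambda'=\lambda|_{\ft'}$.  Near
$\operatorname{star}\sigma$ the function $\delta_\lambda$ is
$\delta'_{\lambda'}$ times a positive smooth function.  The
$\fz_\sigma$-components of $\Phi$ are $K'_\sigma$-invariant, so
$\Phi\impl$ is smooth in both structures.  Restricting a covariant to
$M_\sigma$ and projecting it to $V'_\lambda$, we see that every $F^\flat$
is smooth in the second structure.

For the converse let $F'$ be a $K'_\sigma$-covariant on $M_\sigma$.  Embed
a tubular neighbourhood of a given $K_\sigma$-orbit equivariantly in a
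$K_\sigma$-module $U$, and extend $F'$ to $U$ near that orbit.  By Theorem
\ref{theorem;schwarz} we may assume that $F'$ is polynomial.  (Invariants
are covariants with values in the trivial module.)  It is then a finite
sum of eigenvectors for the central torus of $K_\sigma$, each of which is
a $K_\sigma$-equivariant map into some $V'_\lambda$.  After an invariant
cutoff such a map extends to a covariant on $M$ by the rule
$F(km)=kF'(m)$.  So $(F')^\flat$ is smooth in the first structure.
\end{proof}


\section{The universal Poisson algebra}\label{section;universal}

Write $X=(T^*K)\impl$.  By \cite[\S4]{GJS} its pieces are
$X_\sigma=K/K'_\sigma\times\sigma$, with points $[k,\mu]$ and symplectic
form $d\beta$, where $\beta=\ip{\mu,k\inv dk}$.  The moment maps for $K$
and $T$ are $-k\mu$ and $\mu$.  Let $\partial_\xi$ be the left-invariant
derivative on $K$ along $\xi\in\fg$, let $\{\xi_j\}$ be a basis of
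$\fz_\sigma$, and put $\mu_j=\mu(\xi_j)$.  Inverting $d\beta$ we find the
bracket on $X_\sigma$:
\begin{multline}\label{equation;bracket}
\{a,b\}=\sum_j\Bigl(\frac{\partial a}{\partial\mu_j}\,\partial_{\xi_j}b
-\partial_{\xi_j}a\,\frac{\partial b}{\partial\mu_j}\Bigr)\\
-i\sum_{\alpha>0,\ \alpha\notin R_\sigma}\frac1{\mu_\alpha}
\bigl(\partial_{e_\alpha}a\,\partial_{e_{-\alpha}}b
-\partial_{e_{-\alpha}}a\,\partial_{e_\alpha}b\bigr).
\end{multline}
The denominators are the source of the difficulty.

Let $A$ be the algebra of continuous functions on $X$ generated by the
components of $\mu$ and $k\mu$ and by the functions
$$
f_{\lambda,v}[k,\mu]=\delta_\lambda(\mu)\ip{kv_\lambda,v}
\qquad(\lambda\in\Lambda^*,\ v\in V_\lambda).
$$
It is closed under conjugation, as $\bar f_{\lambda,v}=f_{-\lambda,\bar
v}$.  We say that $a$ has \emph{weight} $\lambda$ if $a[kt,\mu]=t^\lambda
a[k,\mu]$ for $t\in T$, and \emph{degree} $d$ if
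$a[k,s^2\mu]=s^da[k,\mu]$ for $s>0$.  Thus $f_{\lambda,v}$ has weight
$\lambda$ and degree $d(\lambda)$.  We get gradings $A=\bigoplus
A_\lambda=\bigoplus A_{\lambda,d}$, with each $A_{\lambda,d}$ of finite
dimension.

Now consider $T^*(G/N)=G\times_N\fn^\circ$, where $\fn^\circ\subset\fg^*$
is the annihilator of $\fn$.  Its canonical holomorphic one-form at
$[g,\zeta]$ is $\theta=\ip{\zeta,g\inv dg}$.  Define a map $\jmath$ from
the open piece of $X$ to $T^*(G/N)$ by
\begin{equation}\label{equation;a}
\jmath[k,\mu]=[k\,\mathbf a(\mu),\mu],\qquad
\mathbf a(\mu)=\exp\Bigl(\frac12\sum_{\alpha>0}
(\log\mu_\alpha)\,h_\alpha\Bigr)\in T^\C.
\end{equation}

\begin{theorem}\label{theorem;universal}
\begin{enumerate}
\item\label{item;poisson}
$A$ is closed under the bracket of the open piece of $X$, and
$\jmath^*\colon\C[T^*(G/N)]\to A$ is an isomorphism of Poisson algebras.
\item\label{item;generators}
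$A_\lambda$ is spanned by the products of the $f_{\lambda,v}$ with
polynomials in $\mu$ and $k\mu$.  The algebra $A$ is finitely generated
and separates the points of $X$.
\item\label{item;real}
Evaluation is a homeomorphism from $X$ onto the set of real points of
$\Spec A$ at which $\mu\in\ft^*_+$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\jmath^*\theta=\beta-\frac i2\sum_{\alpha>0}d\mu_\alpha$, so
$\jmath^*d\theta=d\beta$.  Moreover $\jmath$ extends to a local
biholomorphism on a neighbourhood of its domain in $G\times\ft^*_\C$.
Hence $\jmath^*$ is injective and preserves brackets.  Let us compute its
image.

Identify $\fn^\circ$ with $\fb=\ft_\C\oplus\fn$ by an invariant form.  The
map $(g,\mu)\mapsto[g,\mu]$ is an isomorphism from the set of pairs with
$\mu\in\ft_\C$ regular onto the complement of the smooth irreducible
divisors $D_\alpha=\{\mu_\alpha=0\}$.  So we may regard a function $F$ on
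this complement as a function of $(g,\mu)$.  For generic $\mu$ with
$\mu_\alpha=0$, the Jordan decomposition shows that each element of
$\mu+\fn$ is $N$-conjugate into $\mu+\C e_\alpha$.  Therefore the map
$\psi(g,\mu,x)=[g,\mu+xe_\alpha]$ sends $\{\mu_\alpha=0\}$ onto a dense
subset of $D_\alpha$, and $F$ has a pole along $D_\alpha$ if and only if
$F\circ\psi$ has one along $\{\mu_\alpha=0\}$.  Now
$$
F\circ\psi=F\Bigl(g\exp\frac{-xe_\alpha}{\alpha(\mu)},\mu\Bigr)
=\sum_{l\ge0}\frac1{l!}\Bigl(\frac{-x}{\alpha(\mu)}\Bigr)^l
\partial_{e_\alpha}^lF .
$$
Thus $\C[T^*(G/N)]$ consists of all $F\in\C[G]\otimes\C[\ft^*]$ such that
$\mu_\alpha^l$ divides $\partial_{e_\alpha}^lF$ for all $\alpha>0$ and
$l\ge0$.

Suppose $F$ has weight $\lambda$.  Write $F=\sum_nF_{\alpha,n}$, where
$F_{\alpha,n}$ is isotypic of highest weight $n$ for the right action of
the $\mathfrak{sl}_2$ attached to $\alpha$.  On isotypic vectors of this
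type and of weight $\lambda$, the operator $\partial_{e_\alpha}^l$ is
injective if $l\le(n-\lambda_\alpha)/2$ and is zero otherwise.  So our
condition says that $\mu_\alpha^{(n-\lambda_\alpha)/2}$ divides
$F_{\alpha,n}$.  Let $I_\lambda$ be the space of
$F\in\C[G]\otimes\C[\ft^*]$ of weight $\lambda$ such that
$\mu_\alpha^{(n-\abs{\lambda_\alpha})/2}$ divides $F_{\alpha,n}$ for all
$\alpha$ and $n$.  Since $\mathbf
a(\mu)^\lambda=\prod_{\alpha>0}\mu_\alpha^{\lambda_\alpha/2}$, we obtain
$$
\C[T^*(G/N)]_\lambda
=\prod_{\alpha>0}\mu_\alpha^{\max(0,-\lambda_\alpha)}\cdot I_\lambda,
\qquad
\jmath^*\C[T^*(G/N)]_\lambda=\delta_\lambda I_\lambda.
$$

We claim that the functions $\ip{gv_\lambda,v}$ generate $I_\lambda$ as a
module over the polynomials in $\mu$ and $g\mu$.  If $\dot w$ represents
an element $w$ of the Weyl group, the substitution
$(g,\mu)\mapsto(g\dot w,w\inv\mu)$ carries $I_\lambda$ onto
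$I_{w\lambda}$ and respects the claim.  (Up to normalization this is the
Gelfand-Graev action; cf.\ \cite{GK,GR}.)  So we may take $\lambda$
dominant, in which case $I_\lambda=\C[G\times_N\fb]_\lambda$.  Broer
\cite[Proposition 2.6]{Broer} proved that for dominant $\lambda$ the
functions $\ip{gv_\lambda,v}$ generate $\C[G\times_N\fn]_\lambda$ over the
polynomials in $g\zeta$.  Let $\mathfrak m$ be the ideal of $G\times\fn$
in $G\times\fb$, which is generated by the $N$-invariant functions
$\mu_j$.  Let $F\in I_\lambda\cap\mathfrak m^l$ be homogeneous of degree
$n$ on $\fb$.  Its class modulo $\mathfrak m^{l+1}$ is a form of degree
$l$ in $\mu$ with coefficients in $\C[G\times_N\fn]_\lambda$.  By Broer's
theorem we can therefore move $F$ into $\mathfrak m^{l+1}$ by subtracting
a combination of the proposed generators, homogeneous of degree $n$.  Once
$l>n$ nothing is left, and the claim follows.

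This proves \eqref{item;poisson} and the first part of
\eqref{item;generators}.  If $\lambda$ and $\kappa$ lie in a common closed
chamber, then $\delta_{\lambda+\kappa}=\delta_\lambda\delta_\kappa$ and
$v_\lambda\otimes v_\kappa$ generates a copy of $V_{\lambda+\kappa}$.  So
only the Weyl conjugates of the fundamental weights $\varpi$ are needed to
generate $A$.  For $\varpi\in\bar\sigma$ the function $\delta_\varpi$ is
positive on $\sigma$, and the joint stabilizer in $K$ of these $v_\varpi$
is $K'_\sigma$ by \cite[Lemma 6.2]{GJS}.  Hence $A$ separates points.

Choose real generators of $A$ that span a $K\times T$-module.  They embed
the real points of $\Spec A$ in some $\R^n$, and they map $X$ injectively
and properly into that set.  Invariant polynomials separate the orbits of
the compact group $K\times T$ in $\R^n$, and by \eqref{item;generators}
the invariants in $A$ are polynomials in $\mu$.  So the real points with a
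given $\mu$ form at most one orbit.  This gives \eqref{item;real}.
\end{proof}

\begin{example}\label{example;small}
For $K=\SU(2)$ the $f_{\lambda,v}$ of degree $1$ are the linear functions
on the real symplectic vector space $X=\C^2$ of \cite[Example 4.7]{GJS},
and $A$ is the algebra of all polynomials.  For $K=\SU(3)$ the generators
all have degree $2$.  Their real and imaginary parts span a Lie algebra of
dimension $2+8+18=28$, a classical version of the $\mathfrak{so}(6,2)$ of
Biedenharn and Flath \cite{BF}.
\end{example}

The dominant weights lead back to the variety $G_N$, which we embed in
$\bigoplus_\varpi V_\varpi$ as in \cite[\S6]{GJS}.  Let $\nabla_\kappa$
denote the derivative on $\ft^*$ in the direction $\kappa$.

\begin{proposition}\label{proposition;kaehler}
The map $[k,\mu]\mapsto\sum_\varpi\delta_\varpi(\mu)kv_\varpi$ is an
equivariant homeomorphism $X\to G_N$.  It sends each piece
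diffeomorphically onto a $G$-orbit, on which the symplectic form becomes
K\"ahler.  It identifies $\C[G]^N$ with the span of the $f_{\lambda,v}$
with $\lambda$ dominant.
\end{proposition}

\begin{proof}
Up to a constant factor our map is that of \cite[Proposition 6.8]{GJS}
composed with the self-map $r(\mu)=\sum_\varpi\delta_\varpi(\mu)^2\varpi$
of the chamber.  If $\alpha$ is the simple root belonging to $\varpi$,
then $\delta_\varpi^2\ge\mu_\alpha^{d(\varpi)}$, and $\delta_\varpi$
vanishes where $\mu_\alpha$ does.  So $r$ is proper and preserves each
open face $\sigma$.  On $\sigma$ the functions $\log\delta_\varpi^2$ with
$\varpi\in\bar\sigma$ are the partial derivatives of
$\sum(\mu_\alpha\log\mu_\alpha-\mu_\alpha)$, summed over the positive
roots outside $R_\sigma$, and this function has positive definite Hessian.
Hence $r\colon\sigma\to\sigma$ is a proper open embedding, that is, a
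diffeomorphism, and $r$ is a homeomorphism of $\ft^*_+$.  The last
assertion is clear from the multiplicativity of $\delta_\lambda$.

For dominant $\lambda$ and $\alpha>0$ we have
$\partial_{e_\alpha}f_{\lambda,v}=0$.  Also
$2\nabla_\kappa\log\delta_\lambda
=\sum\kappa_\alpha\lambda_\alpha/\mu_\alpha$ is symmetric in $\kappa$ and
$\lambda$.  So \eqref{equation;bracket} shows that on $X_\sigma$ regular
functions $f$ commute with one another and satisfy
$$
i\{f,\bar f\}=\sum_{\alpha>0,\ \alpha\notin R_\sigma}
\frac{\abs{\partial_{h_\alpha}f}^2+\abs{\partial_{e_{-\alpha}}f}^2}
{\mu_\alpha}\ge0.
$$
Thus the symplectic form is of type $(1,1)$ and positive.
\end{proof}

The exponents in \eqref{equation;delta} cannot be lowered.  Any $K\times
T$-equivariant diffeomorphism from the open piece of $X$ to $G/N$ that
covers the identity of $K/T$ has the form $[k,\mu]\mapsto k\,\mathbf
b(\mu)N$ with $\mathbf b(\mu)\in T^\C$.  Put $P_\lambda=\abs{\mathbf
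b^\lambda}^2$.

\begin{proposition}\label{proposition;optimal}
Suppose that under such a diffeomorphism the regular functions on $G/N$
Poisson commute, and that they and their conjugates belong to a Poisson
algebra whose $K\times T$-invariant elements are polynomials in $\mu$.
Then for each dominant $\lambda$ the function $P_\lambda$ is a polynomial
divisible by $\delta_\lambda^2$.
\end{proposition}

\begin{proof}
Let $f_l$ be the coordinates of $\mathbf b^\lambda kv_\lambda$ in an
orthonormal basis.  Then $P_\lambda=\sum\abs{f_l}^2$ is invariant, hence a
polynomial.  By \eqref{equation;bracket} the nonzero eigenvalues of the
matrix $i\{f_l,\bar f_m\}$ are the nonzero terms of the list
\begin{equation}\label{equation;eigenvalues}
\nabla_\lambda P_\lambda,\qquad
\lambda_\alpha P_\lambda/\mu_\alpha\quad(\alpha>0).
\end{equation}
The characteristic polynomial has invariant, hence polynomial,
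coefficients.  The rational functions \eqref{equation;eigenvalues} are
thus integral over $\C[\ft^*]$, so they are polynomials.  Fix $\alpha>0$
and let $n(\lambda)$ be the multiplicity of $\mu_\alpha$ in $P_\lambda$.
It extends to a homomorphism $\Lambda^*\to\Z$, and $n(\rho)>0$.
Commutativity gives $\nabla_\kappa\log P_\lambda=\nabla_\lambda\log
P_\kappa$, and comparing poles we get
$n(\lambda)\kappa_\alpha=n(\kappa)\lambda_\alpha$.  There is a weight
$\kappa$ with $\kappa_\alpha=1$.  Then
$n(\lambda)=n(\kappa)\lambda_\alpha$ for all $\lambda$, and $n(\kappa)$ is
a positive integer.
\end{proof}

\begin{example}
For the embedding of \cite{GJS}, $P_\varpi$ is a multiple of a simple
coroot.  The sum of the eigenvalues \eqref{equation;eigenvalues} is then
homogeneous of degree $0$, and it is not constant unless $\varpi$ belongs
to a factor $\SU(2)$.  So, unless $K$ is a power of $\SU(2)$, some bracket
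of the coordinates of that embedding is discontinuous at the vertex.
\end{example}


\section{The symplectic leaves}\label{section;stratification}

We return to an arbitrary $M$.  Consider the Poisson algebra
$\cA(M)=(C^\infty(M)\otimes A)^K$.  Each $\bF\in\cA(M)$ defines a
continuous function on $M\impl$ by
$$
\bF^\flat(\pi(m))=\bF(m,[1,\Phi(m)]).
$$
This extends our earlier notation, if a covariant $F$ is identified with
the element $(m,y)\mapsto f_{\lambda,F(m)}(y)$.  Let $\cP(M)$ be the
algebra of all $\bF^\flat$.

\begin{lemma}\label{lemma;algebra}
\begin{enumerate}
\item\label{item;span}
$\cP(M)$ is spanned by the products of the $F^\flat$, for covariants $F$,
with polynomials in $\Phi\impl$.  It separates the points of $M\impl$.
\item\label{item;flat}
$\{\bF^\flat,\bG^\flat\}=\{\bF,\bG\}^\flat$ on the open piece of $M\impl$.
\item\label{item;embed}
Suppose $M$ embeds equivariantly as a closed submanifold of a $K$-module
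$U$, as it does if $M$ is compact or a tube around an orbit.  Then there
are real $f_1,\dots,f_n\in\cP(M)$, spanning a $T$-module, which embed
$M\impl$ as a closed subset of $\R^n$ in such a way that
$C^\infty(M\impl)$ consists of the restrictions of smooth functions.
\end{enumerate}
\end{lemma}

\begin{proof}
By Theorem \ref{theorem;universal}\eqref{item;generators} and complete
reducibility, an element of $\cA(M)$ of weight $\lambda$ comes from an
invariant in $C^\infty(M)\otimes\C[\fk^*]\otimes\C[\ft^*]\otimes\bar
V_\lambda$.  Substituting $\Phi$ for the variable in $\fk^*$ we obtain the
first assertion.  The map $\pi(m)\mapsto K\cdot(m,[1,\Phi(m)])$ from
$M\impl$ to $(M\times X)/K$ is injective, and $\cA(M)$ separates the
$K$-orbits by the Stone-Weierstrass theorem and averaging.  This proves
\eqref{item;span}.

By \cite[Theorem 4.9]{GJS} the same map identifies the open piece $M_\tau$
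with $(M\times X_\tau)\quot K$.  So $\{\bF^\flat,\bG^\flat\}$ can be
computed on $M\times X_\tau$; see \cite[\S3]{SL}.  Let $m\in M_\tau$ and
put $a=\bF(m,\cdot)$ and $b=\bG(m,\cdot)$.  We must check that the bracket
of $a$ and $b$ in $A$ agrees at $[1,\Phi(m)]$ with their bracket on
$X_\tau$.  Since $K'_\tau$ fixes $m$, the derivatives of $a$ and $b$ along
$\fk'_\tau$ vanish at all points $[1,\mu]$.  Write out
\eqref{equation;bracket} on the open piece of $X$ at such a point, using a
basis adapted to $\ft=\fz_\tau\oplus(\ft\cap\fk'_\tau)$.  Only those terms
remain that occur in the formula for $X_\tau$.  They involve derivatives
along $K$ and parallel to $\tau$, for which the factors
$\mu_\alpha^{1/2}$ with $\alpha\in R_\tau$ are constants.  Hence they
converge to the corresponding terms for $X_\tau$ as $\mu\to\Phi(m)$.  This
proves \eqref{item;flat}.

For \eqref{item;embed} take the images of real generators, spanning a
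$T$-module, of the finitely generated algebra $(\C[U]\otimes A)^K$.  (For
a real vector space $U$ we write $\C[U]$ for the complex-valued
polynomials on it.)  By Theorem \ref{theorem;schwarz} every $F^\flat$ is a
smooth function of them.  Hence they separate points, and they define a
proper map because an invariant squared norm on $U$ is a polynomial in
them.  A partition of unity on $\R^n$ finishes the proof.
\end{proof}

By \eqref{item;span}, \eqref{item;flat} and the chain rule, the bracket of
two smooth functions extends from the open piece to a smooth function.  So
$C^\infty(M\impl)$ is a Poisson algebra.  The \emph{rank} at $x\in M\impl$
is the rank of the skew form $(f,g)\mapsto\{f,g\}(x)$.  We shall find a
normal form near $x=\pi(m)$ in three steps, refining the one in
\cite[\S5]{GJS}.  Let $\sigma$ be the face containing $\Phi(m)$, and let
$H$ and $V$ be the stabilizer and the symplectic slice of $m$ for the
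$K'_\sigma$-action on $M_\sigma$.  Let $j(x)$ be the number of simple
factors of $K'_\sigma$ that are isomorphic to $\SU(2)$ and onto which $H$
projects trivially.

\emph{Step} 1.  By Lemma \ref{lemma;cross} we may replace $(M,K)$ by
$(M_\sigma,K'_\sigma)$, so that $\Phi(m)=0$.  By the normal form of Marle
and Guillemin-Sternberg (see \cite[\S2]{SL}) we may then replace $M$ by
$$
Y=K\times_H(\fh^\circ\times V),\qquad
\Phi[k,\zeta,v]=k(\zeta+\Phi_V(v)).
$$
Here $\fk^*=\fh^\circ\oplus\fh^*$ is an $H$-invariant splitting and
$\Phi_V$ is the quadratic moment map.  The dilation
$[k,\zeta,v]\mapsto[k,s^2\zeta,sv]$ multiplies $\omega$ and $\Phi$ by
$s^2$, and so it acts on $Y\impl$ and preserves each piece.

\emph{Step} 2.  Send a point $[k,\zeta,v]$ with moment $\mu\in\ft^*_+$ to
$([k\inv,\mu],v)$.  This identifies $Y\impl$ with $Z/H$, where
$$
Z=\bigl\{\,([g,\mu],v)\in X\times V\bigm|(g\mu)|_\fh=\Phi_V(v)\,\bigr\}.
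$$
A covariant $F$ on $Y$ amounts to an $H$-equivariant map
$F_0\colon\fh^\circ\times V\to V_\lambda$, and
$$
F^\flat([g,\mu],v)=\delta_\lambda(\mu)\ip{gv_\lambda,F_0(\zeta,v)},
\qquad\text{where }g\mu=\zeta+\Phi_V(v).
$$
Put $B=(A\otimes\C[V])^H$, graded so that linear functions on $V$ have
degree $1$.  By Theorem \ref{theorem;universal}\eqref{item;generators} the
restrictions to $Z$ of the elements of $B$ are exactly the combinations,
with coefficients in $\C[\ft^*]$, of the $F^\flat$ with $F_0$ polynomial.
Apply Theorem \ref{theorem;schwarz} to $H$ and argue as for Lemma
\ref{lemma;algebra}\eqref{item;embed}.  It follows that any finite set of
real homogeneous generators of $B$ embeds $Y\impl$, with its smooth
structure, as a closed subset of some $\R^n$.  The image is semialgebraic,
because the generators are semialgebraic functions of $(g,\mu,v)$.

\emph{Step} 3.  Write $K=\SU(2)^j\times K_1$, where $j=j(x)$ and $H\subset
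K_1$, and write $V=V^H\oplus W$ as a symplectic $H$-module.  Then
$Y=V^H\times T^*\SU(2)^j\times Y_1$, where $Y_1$ is the model for
$(K_1,H,W)$, and $B$ is the corresponding tensor product.  Hence
\begin{equation}\label{equation;normal}
Y\impl=V^H\times(\C^2)^j\times C,\qquad C=(Y_1)\impl,
\end{equation}
with the product smooth structure and the product bracket.  The point $x$
becomes $(0,0,*)$, where $*$ is the vertex of $C$, and its piece is
$V^H\times\{(0,*)\}$.

If a dominant $\lambda$ is nonzero on a simple coroot that has a neighbour
in the Dynkin diagram, then $d(\lambda)\ge2$.  So the elements of degree
$1$ in the algebra $A\otimes\C[W]$ for $K_1$ are the linear functions on
the sum of $W$ and one copy of $\C^2$ for each factor $\SU(2)$ of $K_1$.
A nontrivial subgroup of $\SU(2)$ fixes no nonzero vector in $\C^2$, so
none of these is $H$-invariant except $0$.  The generators for $C$
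therefore have degree at least $2$.  The bracket lowers the degree by $2$,
so their brackets are homogeneous of positive degree and vanish at $*$.
Thus $C$ has rank $0$ at $*$, and
\begin{equation}\label{equation;rank}
\text{rank at $x$}=\dim(\text{piece of $x$})+4j(x).
\end{equation}
This formula applies in particular to the imploded cross-section $C$.  The
piece of a point $c\ne*$ contains the orbit of $c$ under dilations, so $C$
has positive rank away from $*$.  We now have all that is needed for the
first main theorem.

\begin{theorem}\label{theorem;stratified}
For every Hamiltonian $K$-manifold $M$ the algebra $C^\infty(M\impl)$ is a
Poisson algebra, and $M\impl$ is locally diffeomorphic to a semialgebraic
set.  Call the components of the sets of constant rank \emph{strata}.
\begin{enumerate}
\item\label{item;strata}
The strata are locally closed embedded symplectic manifolds whose
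inclusions are Poisson maps, and they form a Whitney stratification.  Thus
$M\impl$ is a stratified symplectic space in the sense of \cite{SL}.
\item\label{item;pieces}
The piece of a point $x$ is a symplectic submanifold of codimension
$4j(x)$ in the stratum of $x$.
\item\label{item;flow}
Every real smooth function has a smooth local Hamiltonian flow on
$M\impl$, which preserves the strata.
\end{enumerate}
\end{theorem}

\begin{proof}
In the model \eqref{equation;normal} put $E=V^H\times(\C^2)^j$.  The
points with the same rank as $x$ are those of $E\times\{*\}$.  This is an
embedded symplectic manifold, and its inclusion is Poisson because the
bracket of $C$ vanishes at $*$.  Pieces being connected,
\eqref{item;pieces} follows, and with it the local finiteness of the
strata.

In a product neighbourhood $E_0\times C_0$ of $x$, with $E_0$ a ball,
every stratum has the form $E_0\times S$.  So the points of one stratum
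that lie in the closure of another form an open and closed subset of the
first, which is the frontier condition.  By Taylor's formula a homogeneous
smooth function on $C$ is a polynomial in the generators.  This applies to
the brackets of the generators, so the sets of constant rank in $C$ are
semialgebraic submanifolds of $\R^n$.  By the curve selection lemma such a
manifold satisfies Whitney's condition (b) over the point $*$, and the
condition persists on multiplying by $E$.  It does not depend on the local
embedding; see \cite[\S1.4]{Pflaum}.  This proves \eqref{item;strata}.

Embed an open subset of $M\impl$ as a closed subset of an open set in
$\R^n$.  The derivation $\{f,\cdot\}$ extends to a smooth vector field,
which is tangent to all strata.  The times at which an integral curve lies
in $M\impl$ form a closed set, and by tangency an open set, on which the
stratum is locally constant.  This proves \eqref{item;flow}.
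\end{proof}

\begin{example}
For $M=T^*K$ the group $H$ is always trivial.  If $K=\SU(2)$ the two
pieces of $X=\C^2$ merge into a single stratum.  If $K=\SU(3)$ the four
pieces merge into two strata, the vertex and its complement.
\end{example}

The isomorphisms $M\quot_\lambda K\cong M\impl\quot_\lambda T$ of
\cite[Theorem 3.4]{GJS} now respect functions as well.  On both sides we
use the restrictions to the level set of invariant smooth functions.

\begin{corollary}\label{corollary;abelian}
For every $\lambda\in\ft^*_+$ the Poisson algebras of $M\quot_\lambda K$
and $M\impl\quot_\lambda T$ are the same.
\end{corollary}

\begin{proof}
The question is local on $M/K$, so we may use Lemma
\ref{lemma;algebra}\eqref{item;embed}.  By averaging and Theorem
\ref{theorem;schwarz}, a $T$-invariant smooth function is a smooth
function of finitely many elements of $\cP(M)^T$.  By Lemma
\ref{lemma;algebra}\eqref{item;span} this algebra is generated by
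$C^\infty(M)^K$ and the components of $\Phi\impl$.  The latter are
constant on the level set and commute with $T$-invariant functions.  The
brackets agree by Lemma \ref{lemma;algebra}\eqref{item;flat}.
\end{proof}


\section{Fock space}\label{section;fock}

In this section we quantize $A$.  Let
$\cF=\C[G/N]=\bigoplus_\nu\cF_\nu$, where $\nu$ is dominant and
$\cF_\nu\cong V_\nu^*$ consists of the functions $\ip{gv_\nu,v}$.  The
function $z_\nu(g)=\ip{gv_\nu,v_\nu}$ is a lowest-weight vector in
$\cF_\nu$.  Give $\cF$ the $K$-invariant inner product for which
\begin{equation}\label{equation;fock}
\norm{z_\nu}^2=c(\nu)=\prod_{\alpha>0}\bigl((\nu+\rho)_\alpha-1\bigr)!\,.
\end{equation}
Then $\ip{s,z_\nu}=c(\nu)s(1)$ for $s\in\cF_\nu$.  Put
$y_\nu=z_\nu/\norm{z_\nu}$.  For $K=\SU(2)$ this is the usual Fock space
of $\C^2$.

The ring $\cD$ of algebraic differential operators on the quasi-affine
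variety $G/N$ acts faithfully on $\cF$.  Normalize principal symbols so
that a vector field $\eta$ has symbol $i\ip{\zeta,\eta}$.  By
\cite[Corollary 3.6.1]{GR} the symbol map is an isomorphism
$\operatorname{gr}\cD\cong\C[T^*(G/N)]$.  Let $\cD_{\lambda,d}$ consist of
the operators of weight $\lambda$ and order at most $n$, where
$d=2n+\sum_{\alpha>0}\lambda_\alpha$.  Composing with $\jmath^*$ we get
symbol isomorphisms
$$
\cD_{\lambda,d}/\cD_{\lambda,d-2}\cong A_{\lambda,d},
$$
which take products to products and $i[\cdot,\cdot]$ to $\{\cdot,\cdot\}$.

For $\nu$ and $\nu+\lambda$ dominant, put $x_\alpha=(\nu+\rho)_\alpha$ and
define $\gamma_\lambda(\nu)>0$ by
$$
\gamma_\lambda(\nu)^2=\prod_{\alpha>0}
\frac{(\max(x_\alpha,x_\alpha+\lambda_\alpha)-1)!}
{(\min(x_\alpha,x_\alpha+\lambda_\alpha)-1)!}.
$$
This is a polynomial in $\nu$ of degree $d(\lambda)$ with leading term
$\delta_\lambda^2$, and $\gamma_{-\lambda}(\nu+\lambda)
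=\gamma_\lambda(\nu)$.  The polynomial $q_\lambda$ in the next proof is a
$b$-function of the type computed by Kashiwara \cite{Kashiwara}; compare
\cite{BBP} and \cite[\S2]{GR}.

\begin{lemma}\label{lemma;element}
Let $P\in\cD_{\lambda,d}$ have symbol $a$.  There is a polynomial $b_P$ of
degree at most $(d-d(\lambda))/2$, whose term of that degree is
$a[1,\nu]/\delta_\lambda(\nu)$, such that
$\ip{Py_\nu,y_{\nu+\lambda}}=\gamma_\lambda(\nu)b_P(\nu)$ whenever $\nu$
and $\nu+\lambda$ are dominant.
\end{lemma}

\begin{proof}
As a product of powers of the $z_\varpi$, the function $z_\nu$ makes sense
near the base point for every complex $\nu$.  The number $(Pz_\nu)(1)$ is
a polynomial in $\nu$ of degree at most $n$.  Its term of degree $n$ is
the principal symbol of $P$ at $[1,\nu]\in T^*(G/N)$, which equals
$a[1,\nu]\prod_{\alpha>0}\nu_\alpha^{-\lambda_\alpha/2}$.  We claim that
this polynomial is divisible by
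$$
q_\lambda(\nu)=\prod_{\alpha>0}\;\prod_{1\le l\le-\lambda_\alpha}
(x_\alpha-l).
$$
Let $\cM_\nu$ be $z_\nu$ times the regular functions on the big cell of
the flag variety.  It is the dual Verma module of lowest weight $-\nu$,
and $z_\nu$ generates its simple submodule $L_\nu$.  Recall that $\cM_\nu$
is simple if and only if no $(\nu+\rho)_\beta$ with $\beta>0$ is a
positive integer.  Let $1\le l\le-\lambda_\alpha$.  Take $\nu$ on the
hyperplane $x_\alpha=l$ such that $x_\beta\notin\Z$ for all other positive
roots $\beta$.  Then $\cM_{\nu+\lambda}$ is simple, of Gelfand-Kirillov
dimension $\dim\fn$.  On the other hand $L_\nu$ is a proper quotient of a
Verma module, so its dimension is smaller.  The same holds for $V\otimes
L_\nu$, where $V\subset\cD_{\lambda,d}$ is the finite-dimensional
$G$-module generated by $P$.  Hence the $\fg$-linear map $V\otimes
L_\nu\to\cM_{\nu+\lambda}$ is zero, and $Pz_\nu=0$.  Such $\nu$ are dense
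in the hyperplane, which proves the claim.

Put $b_P(\nu)=(Pz_\nu)(1)/q_\lambda(\nu)$.  It has the stated degree and
leading term, and
$q_\lambda(\nu)\sqrt{c(\nu+\lambda)/c(\nu)}=\gamma_\lambda(\nu)$.
\end{proof}

In particular a $K\times T$-invariant operator $P$ acts on $\cF_\nu$ by
the scalar $b_P(\nu)$, so it is a polynomial in the generators of the
$T$-action.

\begin{theorem}\label{theorem;fock}
\begin{enumerate}
\item\label{item;adjoint}
If $P\in\cD_{\lambda,d}$ has symbol $a$, then its adjoint for the inner
product \eqref{equation;fock} lies in $\cD_{-\lambda,d}$ and has symbol
$\bar a$.
\item\label{item;unique}
Let $\cF'$ be a simple $\cD$-module with a positive definite inner product
for which $P^*$ is adjoint to $P$ for all $P\in\cD$.  If $\cF'$ contains a
$\ft$-eigenvector of dominant integral weight, then it is unitarily
isomorphic to $\cF$.
\end{enumerate}
\end{theorem}

\begin{proof}
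Since $A_{\lambda,d}=0$ for $d<d(\lambda)$, each $f_{\lambda,v}$ is the
symbol of a unique $\hat f_{\lambda,v}\in\cD_{\lambda,d(\lambda)}$.
Consider the two $K$-invariant forms
$$
\ip{\hat f_{\lambda,v}s,s'}\quad\text{and}\quad
\ip{s,\hat f_{-\lambda,\bar v}s'}\qquad
(v\in V_\lambda,\ s\in\cF_\nu,\ s'\in\cF_{\nu+\lambda}).
$$
By Lemma \ref{lemma;element} both equal
$\gamma_\lambda(\nu)\ip{v_\lambda,v}$ when $s=y_\nu$ and
$s'=y_{\nu+\lambda}$.  Being the product of a lowest-weight vector and a
highest-weight vector, $y_\nu\otimes\bar y_{\nu+\lambda}$ generates the
$K$-module $\cF_\nu\otimes\bar\cF_{\nu+\lambda}$.  So the forms are equal,
and $\hat f_{\lambda,v}^*=\hat f_{-\lambda,\bar v}$.  The components of
the moment maps are the symbols of the symmetric operators $-i\xi$ with
$\xi\in\fk\oplus\ft$.  By induction on $d$, the space $\cD_{\lambda,d}$ is
spanned by monomials of degree at most $d$ in these operators and the
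$\hat f_{\kappa,v}$.  This proves \eqref{item;adjoint}.

Let $\nu$ be a dominant integral weight of $\cF'$.  The sum of $\hat
f_{-\nu,v}^*\hat f_{-\nu,v}$ over an orthonormal basis of $V_{-\nu}$ is an
invariant operator, and its value at $\nu$ is positive since
$\gamma_{-\nu}(\nu)>0$.  So $\cF'$ contains a unit vector $\Omega$ of
weight $0$.  The Casimir operator of $\fk$ is invariant with value $0$ at
weight $0$, so $\fk\Omega=0$.  Therefore $\ip{P\Omega,\Omega}$ depends
only on the $K\times T$-invariant part of $P$, and equals
$\ip{Py_0,y_0}$.  Thus $P\Omega\mapsto Py_0$ is an isometry from
$\cF'=\cD\Omega$ onto $\cD y_0=\cF$.
\end{proof}

Part \eqref{item;unique} gives one precise meaning to the expectation of
\cite[\S7]{GJS} that the quantization of $(T^*K)\impl$ contains each
irreducible $K$-module once.

Choose $K$-equivariant linear sections $A_{\lambda,d}\to\cD_{\lambda,d}$,
$a\mapsto\hat a$, of the symbol maps.  By \eqref{item;adjoint} we can
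arrange that $\hat{\bar a}=\hat a^*$.  The point of the next estimates is
that they hold uniformly up to the walls.  Write
$\ip{\nu}=1+\abs{\nu}$.

\begin{lemma}\label{lemma;estimate}
Let $a\in A_{\lambda,d}$.  For $\nu$ and $\nu+\lambda$ dominant,
$$
\norm{\hat a|_{\cF_\nu}}=O\bigl(\ip{\nu}^{d/2}\bigr),\qquad
\hat a^*y_{\nu+\lambda}=\overline{a[1,\nu]}\,y_\nu
+O\bigl(\ip{\nu}^{(d-1)/2}\bigr).
$$
\end{lemma}

\begin{proof}
It is enough to treat the members of a basis $\{a_l\}$ of $A_{\lambda,d}$
that is orthonormal for an invariant inner product.  The invariant
operator $\sum\hat a_l\hat a_l^*$ acts on $\cF_{\nu+\lambda}$ by a
polynomial in $\nu$ of degree at most $d$, whose term of degree $d$ is
$\sum\abs{a_l[1,\nu]}^2$.  This gives the first estimate.  By Lemma
\ref{lemma;element},
$$
\hat a_l^*y_{\nu+\lambda}
=\gamma_\lambda(\nu)\overline{b_l(\nu)}\,y_\nu+w_l,
\qquad b_l=b_{\hat a_l},\quad w_l\perp y_\nu.
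$$
The polynomial $\gamma_\lambda^2\sum\abs{b_l}^2$ has the same term of
degree $d$ as the one above, so $\sum\norm{w_l}^2=O(\ip{\nu}^{d-1})$.
Finally $\abs{\gamma_\lambda-\delta_\lambda}^2
\le\abs{\gamma_\lambda^2-\delta_\lambda^2}=O(\ip{\nu}^{d(\lambda)-1})$,
whence $\gamma_\lambda b_l=a_l[1,\nu]+O(\ip{\nu}^{(d-1)/2})$.
\end{proof}


\section{Toeplitz operators and implosion}\label{section;toeplitz}

From now on $M$ is compact and has an equivariant prequantum line bundle
$L$, of curvature $-i\omega$.  Choose an invariant compatible almost
complex structure, and let $\cH_p$ be the kernel of the Dolbeault-Dirac
operator with coefficients in $L^p$.  For large $p$ it represents the
equivariant index $\RR(M,L^p)$, and in the K\"ahler case it is the space
of holomorphic sections.  For $F\in C(M)$ let $T_p(F)$ be multiplication
by $F$ followed by orthogonal projection to $\cH_p$.  The map $T_p$ is
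equivariant and contractive, and $T_p(\bar F)=T_p(F)^*$.  Limits of
operators are always taken in norm, as $p\to\infty$.  By \cite{MM} (see
\cite{BMS} for the K\"ahler case), for smooth $F$ and $F'$,
\begin{gather}
\label{equation;product}
\norm{T_p(F)}\to\sup\abs{F},\qquad
T_p(F)T_p(F')=T_p(FF')+O(p\inv),\\
\label{equation;commutator}
ip\,[T_p(F),T_p(F')]=T_p(\{F,F'\})+O(p\inv).
\end{gather}
By approximation \eqref{equation;product} holds for continuous functions
with an error $o(1)$.  By Kostant's formula $\xi\in\fk$ acts on
$L^p$-valued forms as $-\nabla_{\xi_M}+ip\Phi^\xi+O(1)$, where $\nabla$ is
the connection, and by the Lichnerowicz formula $\nabla=O(p^{1/2})$ on
$\cH_p$.  So $\xi$ acts on $\cH_p$ as $ipT_p(\Phi^\xi)+O(p^{1/2})$.  In
particular the weights $\nu$ of $\cH_p$ are $O(p)$.  For a continuous
function $g$ on $\ft^*$, let $g_p$ act on the weight space $\nu$ by
$g(\nu/p)$.  Polynomial approximation gives
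\begin{equation}\label{equation;cartan}
g_p-T_p(g\circ\Phi_T)\to0,
\end{equation}
where $\Phi_T$ is the projection of $\Phi$ to $\ft^*$.  Let $\Pi_p$ be the
orthogonal projection of $\cH_p$ onto $\cH_p^N$.

\begin{lemma}\label{lemma;support}
If $F\in C(M)$ vanishes on $\cross$, then $T_p(F)\Pi_p\to0$.
\end{lemma}

\begin{proof}
By \eqref{equation;product} the functions with $T_p(F)\Pi_p\to0$ form a
closed ideal.  It contains $\Phi^{e_\alpha}$ for $\alpha>0$, since
$e_\alpha\Pi_p=0$.  By \eqref{equation;cartan} it contains $g\circ\Phi_T$
whenever $g$ vanishes on $\ft^*_+$.  So its zero set is contained in
$\cross$.
\end{proof}

For $f\in C(M\impl)$ let $\tilde f\in C(M)$ be any extension of
$f\circ\pi$.  We say that a sequence $B_p\in\End\cH_p^N$ \emph{has symbol}
$f$ if
$$
B_p-T_p(\tilde f)|_{\cH_p^N}\to0
$$
as maps $\cH_p^N\to\cH_p$.  By the lemma this does not depend on the
extension, and by \eqref{equation;product} symbols are multiplicative.  It
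is not yet clear that any nonconstant function of nonzero weight is a
symbol.  We produce such functions with the help of Fock space.

A vector $u\in\cH_p^N$ of weight $\nu$ defines an equivariant map
$G/N\to\cH_p$, $g\mapsto gu$, that is, an invariant in
$\cH_p\otimes\cF_\nu$.  Dividing it by $(c(\nu)\dim V_\nu)^{1/2}$ we get a
unitary isomorphism $J\colon\cH_p^N\to(\cH_p\otimes\cF)^K$.  For $z\in\cF$
let $\iota_z(h\otimes s)=\ip{s,z}h$.  For $u$ of weight $\nu$ and
$z\in\cF_\nu$ we have
\begin{equation}\label{equation;schur}
\iota_{y_\nu}Ju=\frac{u}{\sqrt{\dim V_\nu}},\qquad
\norm{\iota_zJu}=\frac{\norm{z}\,\norm{u}}{\sqrt{\dim V_\nu}}.
\end{equation}
For $\bF=\sum F_l\otimes a_l\in\cA(M)$ with $a_l\in A_{\lambda,d}$, put
$$
\Op_p(\bF)=p^{-d/2}J\inv\Bigl(\sum_lT_p(F_l)\otimes\hat a_l\Bigr)J,
$$
and extend linearly to $\cA(M)$.  Then $\Op_p(\bar\bF)=\Op_p(\bF)^*$.

\begin{proposition}\label{proposition;op}
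The sequence $\Op_p(\bF)$ has symbol $\bF^\flat$.  Moreover
\begin{align*}
\Op_p(\bF)\Op_p(\bG)&=\Op_p(\bF\bG)+O(p\inv),\\
ip\,[\Op_p(\bF),\Op_p(\bG)]&=\Op_p(\{\bF,\bG\})+O(p\inv).
\end{align*}
\end{proposition}

\begin{proof}
Only the $\cF_\nu$ with $\nu=O(p)$ play a part.  On these, by Lemma
\ref{lemma;estimate}, each element of $\cD_{\lambda,d}$ is $O(p^{d/2})$.
If $a$ and $b$ have degrees $d$ and $d'$, then $\hat a\hat b-\widehat{ab}$
has degree at most $d+d'-2$, and $i[\hat a,\hat b]-\widehat{\{a,b\}}$ has
degree at most $d+d'-4$.  With \eqref{equation;product} and
\eqref{equation;commutator} this gives the two formulas.

Let $\bF$ be as in the definition of $\Op_p$ and let $u\in\cH_p^N$ be a
unit vector of weight $\nu$.  If $\nu+\lambda$ is dominant, put
$$
r(\nu)=\Bigl(\frac{\dim V_{\nu+\lambda}}{\dim V_\nu}\Bigr)^{1/2}
=\prod_{\alpha>0}\Bigl(1+\frac{\lambda_\alpha}{x_\alpha}\Bigr)^{1/2},
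$$
which is bounded.  By \eqref{equation;schur} and Lemma
\ref{lemma;estimate},
\begin{align*}
\Op_p(\bF)u
&=p^{-d/2}\sqrt{\dim V_{\nu+\lambda}}\;
\sum_lT_p(F_l)\,\iota_{\hat a_l^*y_{\nu+\lambda}}Ju\\
&=r(\nu)\sum_la_l[1,\nu/p]\,T_p(F_l)u+O(p^{-1/2}).
\end{align*}
If $\nu+\lambda$ is not dominant, the last formula holds with $r(\nu)=0$,
and some simple root satisfies $x_\alpha\le-\lambda_\alpha$.  In both
cases $\abs{r(\nu)-1}$ is at most a constant times the sum of the
$1/x_\alpha$ with $\lambda_\alpha\ne0$.  For each such $\alpha$ the
function $a_l[1,\nu/p]$ is $(\nu_\alpha/p)^{1/2}$ times a bounded factor,
by Theorem \ref{theorem;universal}\eqref{item;generators}.  So we may
replace $r(\nu)$ by $1$ at the cost of another $O(p^{-1/2})$, uniformly in
$\nu$.

The function $\sum a_l[1,\nu/p]F_l$ has weight $\lambda$, so the error has
weight $\nu+\lambda$.  The errors for different $\nu$ are therefore
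orthogonal, and the estimate holds in operator norm on $\cH_p^N$.  Extend
$a_l[1,\cdot]$ to a continuous function $g_l$ on $\ft^*$.  By
\eqref{equation;cartan} and \eqref{equation;product},
$\Op_p(\bF)-T_p\bigl(\sum F_l\cdot g_l\circ\Phi_T\bigr)\to0$ on $\cH_p^N$.
The function in brackets extends $\bF^\flat\circ\pi$.
\end{proof}

To prove that the collapsing in the definition of $M\impl$ is forced, we
need highest-weight vectors whose weights lie exactly on a given face.

\begin{lemma}\label{lemma;states}
\begin{enumerate}
\item\label{item;dense}
The points $m$ with $\Phi(m)$ rational are dense in $\Phi\inv(\sigma)$.
\item\label{item;states}
For such a point there are unit vectors $u_p\in\cH_p^N$ of weight
$p\Phi(m)$, defined for infinitely many $p$, such that the measures
$\abs{u_p}^2$ converge to the invariant probability measure on the orbit
$K_\sigma m$.
\end{enumerate}
\end{lemma}

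\begin{proof}
Let $m\in\Phi\inv(\sigma)$.  The torus $K_\sigma/K'_\sigma$ acts on the
piece of $\pi(m)$ with moment map $\Phi\impl$, and the stabilizer $\Gamma$
of $\pi(m)$ is the image of $K_m$.  On the manifold of nearby points with
stabilizer $\Gamma$, the moment map is a submersion to the affine space
$\Phi(m)+(\operatorname{Lie}\Gamma)^\circ$.  This space is rational,
because $\Phi(m)|_{\fk_m}$ is the weight of $K_m$ on $L_m$.  As $\pi$ is
an open map from $\Phi\inv(\sigma)$ to its image, \eqref{item;dense}
follows.

For \eqref{item;states} suppose first that $\Phi(m)=0$.  Then $K_m$ acts
on $L_m$ through a finite group; let $p$ be a multiple of its order.  For
a unit vector $\ell\in L_m$ the section $km\mapsto k\ell^p$ is well
defined over $Km$, and it is parallel by Kostant's formula.  Define
$s_p\in\cH_p$ by $\ip{s,s_p}=\ip{s(m),\ell^p}$.  Let $2n=\dim M$.  We use
two estimates for the Bergman kernel due to Dai, Liu and Ma
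\cite[Proposition 4.1 and Theorem 4.18$'$]{DLM}.  First,
$s_p=O(p^{-\infty})$ outside any neighbourhood of $m$.  Second, in normal
coordinates $Z$ at $m$, with the bundles trivialized by radial parallel
transport,
$$
(2\pi/p)^ns_p(Z/\sqrt p)\to e^{-\abs{Z}^2/4},
$$
and the left side is bounded by $Ce^{-c\abs{Z}}+O(p^{-\infty})$ with
$c>0$.  The average $w_p=\int_Kks_p\,dk$ satisfies
$$
\norm{w_p}^2=\int_K\ip{s_p(km),k\ell^p}\,dk.
$$
The geodesics of $M$ and of $Km$ that join $m$ to a point of $Km$ at
distance $t$ bound a surface of area $O(t^3)$.  So in the radial
trivialization $k\ell^p$ is a phase $e^{iO(pt^3)}$.  Rescaling by $\sqrt
p$ and using dominated convergence, we see that $\norm{w_p}^2$ is
asymptotic to a positive multiple of $p^{n-\dim(Km)/2}$.  Since
$w_p=O(p^{-\infty})$ away from $Km$, the invariant vectors
$w_p/\norm{w_p}$ concentrate on $Km$.

In general, after replacing $L$ by a power we may assume that
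$\mu=\Phi(m)$ is integral.  Apply the preceding paragraph to the point
$(m,-\mu)$ in the product of $M$ with the coadjoint orbit of $-\mu$, whose
quantization is $\cH_p\otimes V_{p\mu}^*$.  We obtain equivariant
isometries $V_{p\mu}\to\cH_p$.  By Schur's lemma all unit vectors in the
image have the same mass outside an invariant neighbourhood of $Km$, and
this mass tends to $0$.  Let $u_p$ be the image of $v_{p\mu}$.  By Lemma
\ref{lemma;support} every weak limit of the $\abs{u_p}^2$ is supported in
$Km\cap\cross=K_\sigma m$.  It is $K_\sigma$-invariant, because $K_\sigma$
preserves the line through $u_p$.
\end{proof}

We can now prove the second main theorem.

\begin{theorem}\label{theorem;quantization}
Let $M$ be a compact prequantized Hamiltonian $K$-manifold.
\begin{enumerate}
\item\label{item;descend}
Let $F\in C(M)$.  Then $[T_p(F),\Pi_p]\to0$ if and only if the restriction
of $F$ to $\cross$ descends to a function $f$ on $M\impl$.  In that case
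$\norm{\Pi_pT_p(F)\Pi_p}\to\sup\abs{f}$.
\item\label{item;strict}
There are linear maps $Q_p\colon C^\infty(M\impl)\to\End\cH_p^N$ such that
$Q_p(f)$ has symbol $f$, $Q_p(\bar f)=Q_p(f)^*$, and for all $f$ and $g$
\begin{gather*}
\norm{Q_p(f)}\to\sup\abs{f},\qquad Q_p(f)Q_p(g)-Q_p(fg)\to0,\\
ip\,[Q_p(f),Q_p(g)]-Q_p(\{f,g\})\to0.
\end{gather*}
\end{enumerate}
\end{theorem}

\begin{proof}
By \eqref{equation;product} the functions with $[T_p(F),\Pi_p]\to0$ form a
closed subalgebra $\cC$ of $C(M)$, stable under conjugation.  Let
$f\in\cP(M)$.  By Proposition \ref{proposition;op} both $f$ and $\bar f$
are symbols, so $(1-\Pi_p)T_p(\tilde f)\Pi_p$ and $(1-\Pi_p)T_p(\tilde
f)^*\Pi_p$ tend to $0$.  Thus every extension $\tilde f$ lies in $\cC$.
By Lemma \ref{lemma;algebra}\eqref{item;span} and the Stone-Weierstrass
theorem $\cP(M)$ is dense in $C(M\impl)$.  Hence $\cC$ contains all
functions that descend.

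Conversely let $F\in\cC$, which we may take to be real.  Let $m$ and $u_p$
be as in Lemma \ref{lemma;states}, let $F'\in C^\infty(M)$, and let
$\alpha\in R_\sigma$ be positive.  As $K'_\sigma$ fixes $u_p$, we have
$$
T_p(e_{-\alpha}F')u_p=e_{-\alpha}\bigl(T_p(F')u_p\bigr).
$$
The left side is bounded and the right side is orthogonal to $\cH_p^N$.
Since $F\in\cC$, the inner product of this vector with $T_p(F)u_p$ tends
to $0$.  By \eqref{equation;product} this means that
$$
\int_{K_\sigma m}F\cdot e_{-\alpha}F'=0.
$$
Conjugation gives the same identity for $e_\alpha$.  So $\fk'_\sigma$
annihilates $F$ as a distribution on $K_\sigma m$, and $F$ is constant on
$K'_\sigma m$.  By Lemma \ref{lemma;states}\eqref{item;dense} and
continuity this is true for all $m\in\Phi\inv(\sigma)$, that is, $F$
descends.

Let $p$ run through any infinite set.  The map $f\mapsto(\Pi_pT_p(\tilde
f)\Pi_p)_p$ is a $T$-equivariant $*$-homomorphism from $C(M\impl)$ to the
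$C^*$-algebra of bounded sequences modulo null sequences, where the norm
is the upper limit.  If its kernel were nonzero, by averaging it would
contain a nonzero $T$-invariant function.  Since $M\impl/T=M/K$, such a
function has a $K$-invariant extension $F$.  But then $T_p(F)$ commutes
with $K$ and attains its norm on $\cH_p^N$, which contradicts
\eqref{equation;product}.  So the homomorphism is injective, hence
isometric.  As the infinite set was arbitrary, this completes the proof of
\eqref{item;descend}.

Take $f_1,\dots,f_n$ as in Lemma \ref{lemma;algebra}\eqref{item;embed},
write $f_l=\bF_l^\flat$ with $\bF_l$ real, and let $B_l=\Op_p(\bF_l)$.
These operators are self-adjoint and bounded uniformly in $p$.  For
$t\in\R^n$ put $B_t=\sum t_lB_l$ and $f_t=\sum t_lf_l$.  Choose a linear
right inverse $f\mapsto\varphi_f$ of the restriction map
$C_c^\infty(\R^n)\to C^\infty(M\impl)$ that commutes with conjugation.
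Write $\varphi_f(x)=\int\hat\varphi_f(t)e^{it\cdot x}\,dt$ and define
$Q_p(f)$ by Weyl's rule,
$$
Q_p(f)=\int_{\R^n}\hat\varphi_f(t)\,e^{iB_t}\,dt.
$$
Clearly $Q_p(\bar f)=Q_p(f)^*$.  The exponential series shows that
$e^{iB_t}$ has symbol $e^{if_t}$, so $Q_p(f)$ has symbol $f$ by dominated
convergence.  The assertions on norms and products follow.  For the
commutators we use Duhamel's formula twice:
\begin{multline*}
ip\,[e^{iB_t},e^{iB_{t'}}]\\
=-\int_0^1\!\!\int_0^1e^{isB_t}e^{is'B_{t'}}\,ip[B_t,B_{t'}]\,
e^{i(1-s')B_{t'}}e^{i(1-s)B_t}\,ds\,ds'.
\end{multline*}
By Proposition \ref{proposition;op} and Lemma
\ref{lemma;algebra}\eqref{item;flat}, the sequence $ip[B_t,B_{t'}]$ is
bounded by $C\abs{t}\abs{t'}$ and has symbol $\{f_t,f_{t'}\}$.  So the
left side obeys the same bound and has symbol
$$
-e^{if_t}e^{if_{t'}}\{f_t,f_{t'}\}=\{e^{if_t},e^{if_{t'}}\}.
$$
Integrate against $\hat\varphi_f(t)\hat\varphi_g(t')$.  By dominated
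convergence $ip[Q_p(f),Q_p(g)]$ has symbol $\{f,g\}$.  So does
$Q_p(\{f,g\})$, and therefore their difference tends to $0$.
\end{proof}

\begin{remark}\label{remark;rate}
On the algebra $\cA(M)$ the errors are $O(p\inv)$, by Proposition
\ref{proposition;op}.  To carry this rate over to functions on $M\impl$
one would need to know that $\bF^\flat=0$ implies $\Op_p(\bF)=O(p\inv)$.
We have proved only that $\Op_p(\bF)\to0$.  Nor do we know whether
$C^\infty(M\impl)$ always admits a formal star product.
\end{remark}


\section{Notation index}

\begin{tabbing}
\indent \= $\cH_p$; $T_p$; $\Pi_p$\qquad\quad \= \kill
\> $\sigma$; $K'_\sigma$; $M_\sigma$ \> open face;
$[K_\sigma,K_\sigma]$; cross-section, \S\ref{section;smooth}\\
\> $\mu_\alpha$; $v_\lambda$ \> $\mu(\alpha^\vee)$; extremal unit vector
in $V_\lambda$, \S\ref{section;smooth}\\
\> $\delta_\lambda$; $d(\lambda)$ \> product over positive roots; its
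degree, \eqref{equation;delta}\\
\> $F^\flat$; $\bF^\flat$ \> induced functions on $M\impl$,
\S\S\ref{section;smooth}, \ref{section;stratification}\\
\> $X$; $A$; $f_{\lambda,v}$ \> $(T^*K)\impl$; its Poisson algebra;
generators, \S\ref{section;universal}\\
\> $\cA(M)$; $\cP(M)$ \> $(C^\infty(M)\otimes A)^K$; its image under
$\flat$, \S\ref{section;stratification}\\
\> $j(x)$ \> a quarter of the codimension of a piece in its stratum,
\S\ref{section;stratification}\\
\> $\cF$; $\cD$; $\hat a$ \> Fock space; differential operators; lift of
$a$, \S\ref{section;fock}\\
\> $\cH_p$; $T_p$; $\Pi_p$ \> quantization; Toeplitz map; projection onto
$\cH_p^N$, \S\ref{section;toeplitz}\\
\> $\Op_p$; $Q_p$ \> quantization of $\cA(M)$; of $C^\infty(M\impl)$,
\S\ref{section;toeplitz}
\end{tabbing}


\end{document}
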